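\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\medskip\noindent\refstepcounter{para}\textbf{\thepara.\ #1}}

\let\Im\relax \DeclareMathOperator{\Im}{Im}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\ord}{ord}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}

\begin{document}

\title{On the Abel transform and the wave representation of Eisenstein series}
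\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Jorgenson, von Pippich, and Smajlovi\'c showed that the elliptic Eisenstein series on a
finite volume hyperbolic Riemann surface is obtained by applying the wave distribution to an
explicit test function and continuing analytically in an auxiliary parameter. We give a short
proof of this theorem, which also shows that the continuation is entire. The proof rests on
the fact that the inverse Abel transform of a function, evaluated at a given distance, involves
only the values of the function beyond that distance. We also recover the wave representations
of the hyperbolic and the parabolic Eisenstein series.
\end{abstract}

\section{Introduction}

\para{Eisenstein series and the wave distribution.}
Let $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ be a discrete group for which the quotient
$M=\Gamma\backslash\mathbb{H}$ of the upper half-plane has finite volume; cusps and elliptic
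fixed points are allowed. For $\Re(s)>1$, there are three kinds of non-holomorphic Eisenstein
series on $M$. The classical one belongs to a cusp $p$, with stabilizer $\Gamma_p$ and scaling
matrix $\sigma_p$. It is the \emph{parabolic Eisenstein series}
\[
\E^{\mathrm{par}}_{p}(z,s)=\sum_{\eta\in\Gamma_p\backslash\Gamma}\Im(\sigma_p^{-1}\eta z)^s,
\]
whose continuation describes the continuous spectrum of the Laplacian (see \cite{Iwa02}).

Kudla and Millson \cite{KM79} attached a form-valued series to a primitive hyperbolic element
$\gamma\in\Gamma$. Its scalar-valued analogue, studied in \cite{JKvP10}, is the
\emph{hyperbolic Eisenstein series}
\[
\E^{\mathrm{hyp}}_{\gamma}(z,s)=\sum_{\eta\in\langle\gamma\rangle\backslash\Gamma}
\cosh(\dhyp(\eta z,\mathcal{L}_\gamma))^{-s},
\]
where $\mathcal{L}_\gamma$ is the axis of $\gamma$ and $\dhyp$ is the hyperbolic distance.
Finally, a point $w$, with stabilizer $\Gamma_w$ of order $\ord(w)$, gives rise to the
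\emph{elliptic Eisenstein series}
\[
\E^{\mathrm{ell}}_{w}(z,s)=\sum_{\eta\in\Gamma_w\backslash\Gamma}\sinh(\dhyp(\eta z,w))^{-s}
\qquad(z\neq w\text{ in }M),
\]
which was introduced by Jorgenson and Kramer and investigated by von Pippich \cite{vP10,vP16}.

In \cite{JvPS16}, Jorgenson, von Pippich, and Smajlovi\'c obtained all three series from a
single spectrally defined object, the wave distribution $\W(z,w)$. Their main result,
Theorem~20, concerns the elliptic series. For an explicit test function $G_{s,\beta}$, it
states that $\W(z,w)(G_{s,\beta})$ is well-defined and holomorphic in $\beta$ for
$\Re(\beta)>\Re(s)+1>2$, that for $z\ne w$ it continues to $\{\Re(\beta)>0\}\cup\{0\}$, and that
\begin{equation}\label{main}
\ord(w)\,\E^{\mathrm{ell}}_w(z,s)=\W(z,w)(G_{s,\beta})\Big|_{\beta=0}.
\end{equation}
Their proof expands $G_{s,\beta}$ into an infinite series of simpler test functions. Each term
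is continued and estimated by means of a threefold primitive of the wave kernel, built from the
analytic continuation of the Poisson kernel (Proposition~6 and Lemma~19 there). Bounds which are
uniform in the spectral parameter and the summation index justify summing the series
(Lemmas~17 and~18), and the sum is identified through an auxiliary automorphic kernel
(Proposition~7, Theorem~8, and Lemma~15). The wave distribution has since been carried over to
compact K\"ahler varieties in \cite{CJS21} and to real weight in \cite{K+20}, with the same
auxiliary kernel as the basic object. We know of no other proof of \eqref{main}.

\para{Purpose of this article.}
We prove this theorem without the Poisson kernel, without a primitive of the wave kernel, and
without summing a series of wave distributions. The idea is to continue in $\beta$ on the
geometric side of Selberg's pre-trace formula. That side depends only on the values of the test
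function at arguments $u$ which are at least the distance from $z$ to $w$ on $M$. The parameter
$\beta$ enters through a factor $\tanh(u)^\beta$, which is harmless away from $u=0$. Hence, for
$z\neq w$, the geometric side is an \emph{entire} function of $\beta$, and its value at
$\beta=0$ is given by Abel's inversion formula.

In \S2 we recall the Abel transform and the pre-trace formula. In \S3 we prove the continuation
for a general class of test functions with a singularity at $u=0$. The hyperbolic, elliptic,
and parabolic series are treated in \S4, \S5, and \S6, respectively. The proof of the main
theorem consists of \S3 and \S5.

\para{Concluding comments.}
From spectral theory we quote only the pre-trace formula for the usual admissible test
functions, which is also an input to the proof in \cite{JvPS16}. No result of \cite{JvPS16} is
assumed, but we owe several ingredients to that article. Lemma~\ref{lem_geom} is a version of
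its Lemma~3 and Proposition~5, and \S4 condenses its treatment of the hyperbolic series. The
fact that $G_{s,0}$ is the Abel transform of $\sinh^{-s}$ is noted in its Remark~21, where a
direct approach is set aside because the Fourier transform of $G_{s,0}$ diverges for $\Re(s)>2$.
We verify this fact with the binomial expansion used in \cite{vP10} and \cite{JvPS16}.
The locality on which our argument rests is the classical finite propagation speed of waves;
see \cite{LP76} for the automorphic wave equation and \cite{CGT82} for its use in the study of
functions of the Laplacian.

\section{Background material}

\para{Basic notation.}
Points $z,w\in M$ are identified with fixed lifts to $\mathbb{H}$, and we write
\[
\rho_\eta:=\dhyp(z,\eta w)\quad(\eta\in\Gamma),\qquad \rho_0:=\min_{\eta\in\Gamma}\rho_\eta .
\]
Thus $z\neq w$ in $M$ means that $\rho_0>0$. The number of $\eta$ with $\rho_\eta\le R$ is
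$O(e^R)$, locally uniformly in $z$ and $w$. Hence the series
\begin{equation}\label{K}
K_s(z,w):=\sum_{\eta\in\Gamma}\cosh(\rho_\eta)^{-s}
\end{equation}
converges absolutely and locally uniformly for $\Re(s)>1$. We write $(a)_k$ for the Pochhammer
symbol and $F(a,b;c;x)$ for the Gauss hypergeometric function.

\para{The Abel transform.}
For $u\ge0$ and $t\in\mathbb{R}$, define $u_t\geq u$ by $\cosh(u_t)=\cosh(u)+t^2/2$. Let
$D=\sinh(u)^{-1}\,d/du$ be differentiation with respect to $\cosh(u)$. The Abel transform $\A$
and its inverse $\B$ are given by
\begin{equation}\label{AB}
(\A k)(u):=\int_{-\infty}^{\infty}k(u_t)\,dt,\qquad
(\B g)(u):=-\frac1{2\pi}(\A Dg)(u)
=-\frac1\pi\int_u^\infty\frac{g'(v)\,dv}{\sqrt{2\cosh(v)-2\cosh(u)}}.
\end{equation}
For $\Re(s)>1/2$, the substitution $t=\tau\sqrt{2\cosh(u)}$ and Euler's beta integral give
\begin{equation}\label{gs}
\A(\cosh^{-s})=g_s,\qquad\text{where}\quad
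g_s(u):=\frac{\sqrt{2\pi}\,\Gamma(s-\frac12)}{\Gamma(s)}\cosh(u)^{1/2-s}.
\end{equation}
Since $(a)_{2k}=4^k(\frac a2)_k(\frac{a+1}2)_k$, we have
\begin{equation}\label{shift}
g_{s+2k}(u)=g_s(u)\,
\frac{(\frac s2-\frac14)_k(\frac s2+\frac14)_k}{(\frac s2)_k(\frac s2+\frac12)_k}\cosh(u)^{-2k}.
\end{equation}

Let $k\in C^1(0,\infty)$, and suppose that $k$ and $k'$ are $O(e^{-au})$ as $u\to\infty$ for
some $a>1/2$. With no condition at $u=0$, we then have
\begin{equation}\label{inv}
\B\A k=\A\B k=k\qquad\text{on }(0,\infty).
\end{equation}
We recall the classical argument (cf.\ \cite[\S5]{Ma04}). Write $k(u)=\phi(x)$ with
$x=\cosh(u)>1$, so that $\phi(x)=O(x^{-a})$ and $\phi'(x)=O(x^{-a-1})$ as $x\to\infty$. These
bounds allow us to differentiate under the integral sign and to pass to polar coordinates, so
both compositions equal
\[
-\frac1{2\pi}\iint_{\mathbb{R}^2}\phi'\Bigl(x+\frac{t^2+\tau^2}2\Bigr)dt\,d\tau
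=-\int_0^\infty\phi'(x+y)\,dy=\phi(x).
\]

\para{Spectral expansions.}\label{spectral}
Let $\psi_j$ be real-valued orthonormal eigenfunctions which span the discrete spectrum of the
Laplacian on $M$, with eigenvalues $1/4+t_j^2$, where $t_j\in[0,\infty)\cup(0,i/2]$. For a
function $h$, set
\begin{equation}\label{S}
S_h(z,w):=\sum_j h(t_j)\psi_j(z)\psi_j(w)+\frac1{4\pi}\sum_p\int_{-\infty}^\infty h(r)\,
\E_p^{\mathrm{par}}(z,\tfrac12+ir)\,\overline{\E_p^{\mathrm{par}}(w,\tfrac12+ir)}\,dr,
\end{equation}
where $p$ runs over the cusps of $M$. Call $h$ \emph{admissible} if, for some $\epsilon>0$, it
is even, holomorphic, and $O((1+|r|)^{-2-\epsilon})$ in the strip $|\Im(r)|\le1/2+\epsilon$.
Selberg's pre-trace formula (\cite{Se56}; see \cite[\S1.8 and Theorem~7.4]{Iwa02}) states that,
for admissible $h$, the expansion \eqref{S} converges absolutely and locally uniformly on
$M\times M$, and
\begin{equation}\label{pretrace}
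S_h(z,w)=\sum_{\eta\in\Gamma}(\B g)(\rho_\eta),\qquad\text{where}\quad
g(u)=\frac1\pi\int_0^\infty h(r)\cos(ur)\,dr .
\end{equation}

\section{The wave distribution}

We begin with the definition from \cite{JvPS16}, where $\W$ is denoted by $\W_{M,\frac14}$.

\begin{definition}
For $z,w\in M$, the \emph{wave distribution} applied to a function $g$ on $(0,\infty)$ is
\[
\W(z,w)(g):=S_{H(\cdot,g)}(z,w),\qquad\text{where}\quad
H(r,g):=2\int_0^\infty\cos(ur)g(u)\,du .
\]
It is \emph{well-defined} if all series and integrals involved converge absolutely.
\end{definition}

\begin{lemma}\label{lem_geom}
Let $a>1/2$. Let $g\in C^2[0,\infty)\cap C^3(0,\infty)$ satisfy $g'(0)=0$, and suppose that
$g^{(j)}(u)e^{au}$ is integrable on $(0,\infty)$ for $0\le j\le3$. Then
\begin{equation}\label{Hbound}
|H(r,g)|\le\frac{2}{1+|r|^3}\int_0^\infty\bigl(|g(u)|+|g'''(u)|\bigr)e^{au}\,du
\qquad(|\Im(r)|\le a).
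\end{equation}
Moreover, $\W(z,w)(g)$ is well-defined for all $z,w\in M$, and
\begin{equation}\label{geom}
\W(z,w)(g)=\sum_{\eta\in\Gamma}(\B g)(\rho_\eta).
\end{equation}
\end{lemma}

\begin{proof}
In the given strip, $|\cos(ur)|$ and $|\sin(ur)|$ are at most $e^{au}$. For $j\le2$, the
function $g^{(j)}(u)e^{au}$ and its derivative are integrable, so it tends to zero at infinity.
As $g'(0)=0$, three integrations by parts produce no boundary terms and give
$r^3H(r,g)=2\int_0^\infty\sin(ur)g'''(u)\,du$. This proves \eqref{Hbound}. Hence $H(\cdot,g)$ is
admissible, and \eqref{geom} follows from \eqref{pretrace} by Fourier inversion.
\end{proof}

By \eqref{AB}, the right-hand side of \eqref{geom} involves $g$ only on $[\rho_0,\infty)$. This
is what allows us to treat singular test functions.

\begin{proposition}\label{prop_cont}
Let $\sigma>1$ and $b\ge0$, and let $f\in C^3(0,\infty)$ satisfy
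\begin{equation}\label{hypothesis}
f^{(j)}(u)\ll\tanh(u)^{-b-j}\cosh(u)^{1/2-\sigma}\qquad(u>0,\ 0\le j\le3).
\end{equation}
For $\beta\in\mathbb{C}$, put $f_\beta(u):=f(u)\tanh(u)^\beta$.
\begin{enumerate}
\item[(i)] For $z,w\in M$, the function $\beta\mapsto\W(z,w)(f_\beta)$ is well-defined and
holomorphic for $\Re(\beta)>b+2$.
\item[(ii)] For $z\ne w$, it extends to an entire function, whose value at $\beta=0$ is
$\sum_{\eta\in\Gamma}(\B f)(\rho_\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $(\tanh^\beta)'=\beta(\tanh^{\beta-1}-\tanh^{\beta+1})$, the Leibniz rule gives
\begin{equation}\label{fbeta}
f_\beta^{(j)}(u)\ll\tanh(u)^{\Re(\beta)-b-j}\cosh(u)^{1/2-\sigma}\qquad(u>0,\ 0\le j\le3),
\end{equation}
locally uniformly in $\beta\in\mathbb{C}$.

\smallskip
\emph{Part (i):} Let $\Re(\beta)>b+2$ and fix $a$ with $1/2<a<\sigma-1/2$. By \eqref{fbeta},
the functions $f_\beta$, $f_\beta'$, $f_\beta''$ tend to zero as $u\to0$, and
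$f_\beta^{(j)}(u)e^{au}$ has an integrable majorant for $j\le3$, locally uniformly in $\beta$.
Thus Lemma~\ref{lem_geom} applies to $f_\beta$, and $H(r,f_\beta)$ is holomorphic in $\beta$.
By \eqref{Hbound}, we have $H(r,f_\beta)\ll h_0(r):=(1+r^2)^{-3/2}$ on
$\mathbb{R}\cup(0,i/2]$, again locally uniformly in $\beta$. Since $h_0$ is admissible,
$S_{h_0}(z,w)$ converges absolutely, and holomorphy follows by dominated convergence.

\smallskip
\emph{Part (ii):} For $\Re(\beta)>b+2$, formula \eqref{geom} reads
\begin{equation}\label{continuation}
\W(z,w)(f_\beta)=\sum_{\eta\in\Gamma}(\B f_\beta)(\rho_\eta).
\end{equation}
For $u\ge\rho_0>0$, the function $\tanh(u)$ lies between two positive constants, so
\eqref{fbeta} gives $Df_\beta(u)\ll\cosh(u)^{-\sigma-1/2}$, locally uniformly for \emph{all}
$\beta\in\mathbb{C}$. By \eqref{AB} and \eqref{gs}, it follows that $(\B f_\beta)(\rho)$ is
entire in $\beta$ for $\rho\ge\rho_0$, and that
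\begin{equation}\label{Bbound}
(\B f_\beta)(\rho)\ll g_{\sigma+1/2}(\rho)\ll\cosh(\rho)^{-\sigma}\qquad(\rho\ge\rho_0),
\end{equation}
with the same uniformity. On compact sets of $\beta$, the series in \eqref{continuation} is
therefore majorized by a multiple of the convergent series $K_\sigma(z,w)$. Hence it is entire,
and we may put $\beta=0$ in each term.
\end{proof}

\section{The wave representation of hyperbolic Eisenstein series}

The test function $g_s$ is smooth and even, so no continuation is needed in this case. For
completeness, we derive Theorems~8 and~12 of \cite{JvPS16}.

\begin{theorem}
Let $z,w\in M$ and $\Re(s)>1$. Then $\W(z,w)(g_s)=K_s(z,w)$, with absolute and locally uniform
convergence. For a primitive hyperbolic element $\gamma$ with closed geodesic
$L_\gamma=\langle\gamma\rangle\backslash\mathcal{L}_\gamma$, we have
\[
\E^{\mathrm{hyp}}_\gamma(z,s)=\frac{2^{1-s}\,\Gamma(s)}{\Gamma(\frac s2)^2}
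\int_{L_\gamma}\W(z,w)(g_s)\,ds_{\mathrm{hyp}}(w).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem_geom} applies to $g_s$ with $a=\Re(s)/2$. By \eqref{gs} and \eqref{inv}, we have
$\B g_s=\cosh^{-s}$ on $(0,\infty)$, and also at $0$ by dominated convergence. This proves the
first assertion. If $w\in\mathcal{L}_\gamma$ lies at signed distance $\ell$ from the foot of the
perpendicular through $\eta z$, then
$\cosh(\dhyp(\eta z,w))=\cosh(\dhyp(\eta z,\mathcal{L}_\gamma))\cosh(\ell)$. Unfolding gives
\[
\int_{L_\gamma}K_s(z,w)\,ds_{\mathrm{hyp}}(w)
=\E^{\mathrm{hyp}}_\gamma(z,s)\int_{-\infty}^\infty\cosh(\ell)^{-s}\,d\ell
=\frac{2^{s-1}\Gamma(\frac s2)^2}{\Gamma(s)}\,\E^{\mathrm{hyp}}_\gamma(z,s).\qedhere
\]
\end{proof}

\section{The wave representation of elliptic Eisenstein series}

We turn to the main theorem. It remains to check that its test function is covered by
Proposition~\ref{prop_cont}.

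\begin{definition}
For $\Re(s)>1$, $\beta\in\mathbb{C}$, and $u>0$, let
\[
G_{s,\beta}(u):=g_s(u)\tanh(u)^{\beta+1-s}\,
F\Bigl(\frac14,\frac34;\frac s2+\frac12;\frac1{\cosh(u)^2}\Bigr).
\]
\end{definition}

\begin{lemma}\label{lem_ell}
Let $\sigma:=\Re(s)>1$.
\begin{enumerate}
\item[(i)] We have $G_{s,0}=\A(\sinh^{-s})$ on $(0,\infty)$.
\item[(ii)] The function $f=G_{s,0}$ satisfies \eqref{hypothesis} with $b=\sigma-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i):} Fix $u>0$. For $v\ge u$, the absolute values of the terms of the binomial series
$\sinh(v)^{-s}=\sum_{k\geq0}\frac{(s/2)_k}{k!}\cosh(v)^{-s-2k}$ add up to
$O(\cosh(v)^{-\sigma})$. We may therefore apply $\A$ term by term, and \eqref{gs} and
\eqref{shift} give
\[
\A(\sinh^{-s})(u)=g_s(u)\,
F\Bigl(\frac s2-\frac14,\frac s2+\frac14;\frac s2+\frac12;\frac1{\cosh(u)^2}\Bigr).
\]
By Euler's transformation $F(a,b;c;x)=(1-x)^{c-a-b}F(c-a,c-b;c;x)$
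(see \cite[15.8.1]{DLMF}), the right-hand side equals $G_{s,0}(u)$.

\smallskip
\emph{Part (ii):} By part (i), we have
\[
G_{s,0}(u)=\int_{-\infty}^\infty P^{-s/2}\,dt,\qquad\text{where}\quad
P:=\sinh(u_t)^2=\sinh(u)^2+t^2\cosh(u)+\frac{t^4}4 .
\]
Comparing term by term, we see that $0\le\partial_u^jP\le2^j\tanh(u)^{-j}P$ for $j\le3$. By the
chain rule, $\partial_u^j(P^{-s/2})$ is $P^{-s/2}$ times a linear combination of products
$\prod_i(\partial_u^{j_i}P/P)$ with $\sum_ij_i=j$. Hence, uniformly in $u>0$ and
$t\in\mathbb{R}$,
\[
\partial_u^j(P^{-s/2})\ll\tanh(u)^{-j}\bigl(\sinh(u)^2+t^2\cosh(u)\bigr)^{-\sigma/2}.
\]
Since $\sigma>1$, this bound justifies differentiation under the integral sign. The substitution
$t=\tau\sinh(u)\cosh(u)^{-1/2}$ then yields
\[
G_{s,0}^{(j)}(u)\ll\tanh(u)^{-j}\,\frac{\sinh(u)^{1-\sigma}}{\cosh(u)^{1/2}}
\int_{-\infty}^\infty\frac{d\tau}{(1+\tau^2)^{\sigma/2}}
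\ll\tanh(u)^{1-\sigma-j}\cosh(u)^{1/2-\sigma}.\qedhere
\]
\end{proof}

The following theorem contains Theorem~20 of \cite{JvPS16}.

\begin{theorem}\label{thm_ell}
Let $s\in\mathbb{C}$ with $\Re(s)>1$.
\begin{enumerate}
\item[(i)] For all $z,w\in M$, the function $\beta\mapsto\W(z,w)(G_{s,\beta})$ is well-defined
and holomorphic for $\Re(\beta)>\Re(s)+1$.
\item[(ii)] For $z\neq w$, it extends to an entire function of $\beta$, and
\[
\ord(w)\,\E^{\mathrm{ell}}_w(z,s)=\W(z,w)(G_{s,\beta})\Big|_{\beta=0}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_ell}(ii), Proposition~\ref{prop_cont} applies to $f=G_{s,0}$, with
$f_\beta=G_{s,\beta}$ and $b+2=\Re(s)+1$. This gives part (i) and the continuation. By
Lemma~\ref{lem_ell}(i) and \eqref{inv}, we have $\B G_{s,0}=\sinh^{-s}$. Hence the value at
$\beta=0$ is $\sum_{\eta\in\Gamma}\sinh(\rho_\eta)^{-s}=\ord(w)\,\E^{\mathrm{ell}}_w(z,s)$.
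\end{proof}

\begin{remark}
A cutoff can take the place of the analytic continuation. Let $z\ne w$, and let $\chi$ be a
smooth function which vanishes near $0$ and equals $1$ on $[\rho_0,\infty)$. Then
Lemma~\ref{lem_geom} applies to $\chi G_{s,0}$ and gives the absolutely convergent expansion
$\ord(w)\,\E^{\mathrm{ell}}_w(z,s)=\W(z,w)(\chi G_{s,0})$.
\end{remark}

\section{The wave representation of parabolic Eisenstein series}

As in \cite{JvPS16}, we reach the parabolic series through the Green's function
\[
\Gr_\nu(z,w):=\frac1{2\pi}\sum_{\eta\in\Gamma}Q_{\nu-1}(\cosh(\rho_\eta))
\qquad(z\neq w,\ \Re(\nu)>1).
\]
With $e_\nu(u):=e^{-(\nu-1/2)u}$, the Legendre function of the second kind has the classical
representation (see, e.g., \cite[\S4]{Ma04})
\begin{equation}\label{Q}
Q_{\nu-1}(\cosh(\rho))=\int_\rho^\infty\frac{e_\nu(v)\,dv}{\sqrt{2\cosh(v)-2\cosh(\rho)}}
=\frac{2\pi}{2\nu-1}\,(\B e_\nu)(\rho).
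\end{equation}

\begin{definition}
For $\Re(\nu)>1$, $\beta\in\mathbb{C}$, and $u>0$, let
\begin{equation}\label{Gtilde}
\widetilde G_{\nu,\beta}(u):=\tanh(u)^\beta\sum_{k=0}^\infty
\frac{(\frac\nu2)_k(\frac\nu2+\frac12)_k}{k!\,(\nu+\frac12)_k}\,g_{\nu+2k}(u),
\qquad
c(\nu):=\frac{2^{-\nu-1}\,\Gamma(\nu)}{\pi^{3/2}\,i\,\Gamma(\nu-\frac12)} .
\end{equation}
\end{definition}

By \eqref{shift}, the sum over $k$ equals
$g_\nu(u)F(\frac\nu2-\frac14,\frac\nu2+\frac14;\nu+\frac12;\cosh(u)^{-2})$. The identity
$F(a,a+\frac12;2a+1;x)=(\frac12+\frac12\sqrt{1-x})^{-2a}$ (see \cite[15.4.17]{DLMF}) shows that
this test function is elementary:
\begin{equation}\label{elementary}
2\pi i\,c(\nu)\,\widetilde G_{\nu,\beta}(u)=e_\nu(u)\tanh(u)^\beta .
\end{equation}

\begin{remark}
The series \eqref{Gtilde} is the test function used in the proof of Theorem~28 of
\cite{JvPS16}. The closed form printed in Definition~27 there has the upper parameters
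$\frac\nu2,\frac\nu2+\frac12$ in place of $\frac\nu2-\frac14,\frac\nu2+\frac14$, and so does not
agree with this series. The next theorem contains Theorem~28 with these parameters corrected.
\end{remark}

\begin{theorem}\label{thm_par}
Let $\nu\in\mathbb{C}$ with $\Re(\nu)>1$.
\begin{enumerate}
\item[(i)] For all $z,w\in M$, the function $\beta\mapsto\W(z,w)(\widetilde G_{\nu,\beta})$ is
well-defined and holomorphic for $\Re(\beta)>2$. For $z\ne w$, it extends to an entire function,
and
\[
2\pi i\,c(\nu)\,\W(z,w)(\widetilde G_{\nu,\beta})\Big|_{\beta=0}=(2\nu-1)\,\Gr_\nu(z,w).
\]
\item[(ii)] For $z\neq w$, $\Re(s)>1$, and $0<\delta<\Re(s)-1$, we have
\[
\Gr_s(z,w)=\int_{\Re(\nu)=1+\delta}\frac{c(\nu)}{(s-\frac12)^2-(\nu-\frac12)^2}\,
\W(z,w)(\widetilde G_{\nu,\beta})\Big|_{\beta=0}\,d\nu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i):} Apply Proposition~\ref{prop_cont} to $f=e_\nu$, with $\sigma=\Re(\nu)$ and
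$b=0$, and use \eqref{Q} and \eqref{elementary}.

\smallskip
\emph{Part (ii):} By part (i), the right-hand side equals
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_{\Re(\nu)=1+\delta}\frac{(2\nu-1)\,\Gr_\nu(z,w)}{(s-\nu)(s+\nu-1)}\,d\nu .
\end{equation}
Let $\Re(\nu)\ge1+\delta$ and $\rho\ge\rho_0$. Replacing $v$ by $\rho+v$ in \eqref{Q}, we get
\[
Q_{\nu-1}(\cosh(\rho))=e^{-\nu\rho}\int_0^\infty e^{-\nu v}m(v)\,dv,\qquad
m(v):=(1-e^{-v})^{-1/2}(1-e^{-v-2\rho})^{-1/2}.
\]
The function $m$ is positive and decreasing, and $m(v)\ll v^{-1/2}$ on $(0,1]$, uniformly in
$\rho$. Thus the integral over $(0,1/|\nu|)$ is $O(|\nu|^{-1/2})$. After one integration by
parts, the remaining integral is bounded by $2m(1/|\nu|)/|\nu|=O(|\nu|^{-1/2})$. Summing over
$\Gamma$, we find that $\Gr_\nu(z,w)$ is holomorphic and $O(|\nu|^{-1/2}K_{1+\delta}(z,w))$ in
the half-plane $\Re(\nu)\ge1+\delta$. The integrand in \eqref{cauchy} is therefore
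$O(|\nu|^{-3/2})$ for large $|\nu|$, and we may close the contour clockwise to the right. The
only pole enclosed is $\nu=s$, with residue $-\Gr_s(z,w)$, which proves the claim.
\end{proof}

\begin{corollary}
Let $p$ be a cusp, $z\in M$, and $\Re(s)>1$. If $y>\Im(\sigma_p^{-1}\eta z)$ for all
$\eta\in\Gamma$, then
\[
\E_p^{\mathrm{par}}(z,s)=y^{s-1}\int_0^1
\W\bigl(z,\sigma_p(x+iy)\bigr)(e_s\tanh^\beta)\Big|_{\beta=0}\,dx .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop_cont}, the integrand is
$\sum_{\eta\in\Gamma}(\B e_s)(\dhyp(\sigma_p^{-1}\eta z,x+iy))$. The path of integration is
compact and avoids the orbit of $z$, so \eqref{Bbound} holds uniformly along it, and we may
unfold the integral with respect to $\Gamma_p$. Writing $\sigma_p^{-1}\eta z=x'+iy'$, we have
\[
\cosh(\dhyp(x'+iy',x+iy))=\cosh(\log(y/y'))+\frac{(x-x')^2}{2yy'} .
\]
By \eqref{AB} and \eqref{inv}, the coset $\Gamma_p\eta$ therefore contributes
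$\sqrt{yy'}\,(\A\B e_s)(\log(y/y'))=y^{1-s}(y')^s$. Summing over the cosets completes the proof.
\end{proof}

\end{document}
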